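# A short proof of the continuity of the orthogeodesic foliation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calderon and Farre extended Mirzakhani's conjugacy between the earthquake and horocycle flows to a bijection. They then proved that this bijection and its inverse are continuous along sequences in which the supports of the laminations converge in the Hausdorff topology. We give a short proof of this continuity theorem. Intersection numbers with the orthogeodesic foliation are upper semicontinuous by Fatou's lemma, and the equality case of Minsky's inequality shows that they cannot drop in the limit. The inverse is continuous by compactness. We also give a short proof that the map is a bijection.

## 1. Introduction

Let $S$ be a closed oriented surface of genus $g\ge2$ and $\mathcal T$ its Teichmüller space. Let $\mathcal{ML}$ be the space of measured laminations, identified with the space of measured foliations [Le]. Put $\mathcal{PT}=\mathcal T\times(\mathcal{ML}\setminus\{0\})$, and let $\mathcal{QT}$ be the space of nonzero marked holomorphic quadratic differentials. We write $|\lambda|$ for the support of $\lambda$. Recall that Hausdorff convergence of geodesic laminations does not depend on the hyperbolic metric used to realize them.

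A pair $(X,\lambda)\in\mathcal{PT}$ determines the *orthogeodesic foliation* $\mathcal O_\lambda(X)$, whose leaves follow the nearest-point projection to $|\lambda|$. Let $\mathcal O(X,\lambda)\in\mathcal{QT}$ be the differential with vertical foliation $\mathcal O_\lambda(X)$ and horizontal foliation $\lambda$.

**Theorem 1** (Calderon–Farre [CF2, Theorem A]). *Let $(X_n,\lambda_n),(X,\lambda)\in\mathcal{PT}$, and suppose that $|\lambda_n|\to|\lambda|$ in the Hausdorff topology. Then*
$$(X_n,\lambda_n)\to(X,\lambda)\quad\Longleftrightarrow\quad \mathcal O(X_n,\lambda_n)\to\mathcal O(X,\lambda).$$

Either side implies that $\lambda_n\to\lambda$ in measure, so this need not be assumed. In [CF2] the theorem is proved in this marked form and stated in the moduli spaces $\mathcal{PM}$ and $\mathcal{QM}$. To pass to those, refine the topologies of $\mathcal{PT}$ and $\mathcal{QT}$ by also requiring Hausdorff convergence of the supports of the (horizontal) laminations. The theorem says that the bijection $\mathcal O$ is then a homeomorphism. It is equivariant under the mapping class group, so it descends to a homeomorphism of the quotients.

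**Previous work.** For maximal laminations the conjugacy is due to Mirzakhani [Mir], who used Thurston's horocyclic foliation [Th2]. Calderon and Farre [CF1] defined $\mathcal O$ in general and proved that it is a bijection. Arana-Herrera and Wright [AW] showed that there is no continuous conjugacy for the usual topologies.

The only proof of Theorem 1 that I know of occupies Sections 5–14 of [CF2]. Its forward direction uses equilateral train tracks, dual cellulations, and stability estimates for arc systems and ties. Its inverse direction also uses uniform estimates on shape-shifting cocycles.

**What is new.** The contribution of this paper is the proof, which uses none of these tools. It has three steps.

1. The intersection number $i(\mathcal O_\lambda(X),\gamma)$ is an infimum of integrals whose integrand is upper semicontinuous in $(X,|\lambda|)$. So every limit of the foliations $\mathcal O_{\lambda_n}(X_n)$ is dominated by $\mathcal O_\lambda(X)$.
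2. Such a limit has the same intersection number with $\lambda$ as $\mathcal O_\lambda(X)$, namely $\ell_X(\lambda)$. This forces the two foliations to be equal.
3. The length of $\mathcal O_\lambda(X)$ on $X$ is at most $4\pi(g-1)$. This gives compactness, and the inverse direction then follows from the forward direction and injectivity.

Sections 3 and 4 carry out these steps. Injectivity is known [CF1, Theorem D], but we reprove it in Section 5, together with surjectivity. Thus we use no result of [CF2], and from [CF1] only the construction of $\mathcal O$ recalled in §2.2. Section 6 deduces the two theorems of [CF2] on convergence of measures.

The method of [CF2] also yields Hölder estimates in train track coordinates. These are not part of Theorem 1, and we do not reprove them.

## 2. Background

### 2.1. Classical facts

**(F1)** Weighted simple closed curves are dense in $\mathcal{ML}$. The intersection number $i(\mu,\nu)$ and the hyperbolic length $\ell_X(\mu)$ are jointly continuous, and homogeneous in each lamination. A sequence in $\mathcal{ML}$ whose intersection numbers with each simple closed curve are bounded has a convergent subsequence [FLP, Bo].

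**(F2)** (Thurston's compactification, in the form given in [Bo].) Suppose $X_n$ leaves every compact subset of $\mathcal T$. Then, along a subsequence, there are $t_n\to0$ and $\mu\in\mathcal{ML}\setminus\{0\}$ such that $t_n\ell_{X_n}(\nu_n)\to i(\mu,\nu)$ whenever $\nu_n\to\nu$ in $\mathcal{ML}$.

**(F3)** A pair $(\eta,\lambda)$ *binds* if $i(\mu,\eta)+i(\mu,\lambda)>0$ for all $\mu\ne0$. Taking vertical and horizontal foliations is a homeomorphism from $\mathcal{QT}$ onto the set of binding pairs [GM, Theorem 3.1].

**(F4)** Let $Z$ be a marked Riemann surface and $\|\cdot\|_Z$ the square root of extremal length. For a simple closed curve $\gamma$, this is the supremum of $\ell_\rho(\gamma)/\sqrt{\operatorname{Area}(\rho)}$ over conformal metrics $\rho$. It extends to a continuous homogeneous function on $\mathcal{ML}$, positive away from $0$ [Ke1].

Each $\mu\neq0$ is the horizontal foliation of a unique holomorphic quadratic differential on $Z$ [HM]. Minsky's inequality states that
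$$i(\xi,\mu)\le\|\xi\|_Z\,\|\mu\|_Z. \tag{1}$$
Equality holds exactly when $\xi$ is a multiple of the vertical foliation of that differential ([Min, Lemma 5.1] and [GM]; see also [Miy, §2.3]). In particular,
$$\|\xi\|_Z=\max_{\mu\ne0}\frac{i(\xi,\mu)}{\|\mu\|_Z}. \tag{2}$$

### 2.2. The orthogeodesic foliation

We recall the construction in [CF1, §5]. Write $X=\mathbb H^2/\Gamma$, and let $\Lambda\subset\mathbb H^2$ be the preimage of $|\lambda|$. A *plaque* is the closure of a component of $\mathbb H^2\setminus\Lambda$.

For a geodesic $h$, let $r_h$ be the signed distance to $h$, and let $s_h$ be the arclength parameter of the nearest point of $h$. The hyperbolic metric is $dr_h^2+\cosh^2(r_h)\,ds_h^2$, so $s_h$ is $1$-Lipschitz.

Let $N(x)$ be the finite set of leaves of $\Lambda$ nearest to $x$. The *spine* is the set where $\#N(x)\ge2$. In each plaque it is a locally finite tree with geodesic edges. Its vertices are the points with $\#N(x)\ge3$, and there are finitely many modulo $\Gamma$.

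We write $\eta$ for both $\mathcal O_\lambda(X)$ and its lift to $\mathbb H^2$. Its leaves, the *$\eta$-leaves*, are the Lipschitz integral curves of the line field that equals $\ker ds_h$ at points where $N(x)=\{h\}$. Inside a plaque they consist of the perpendiculars from points $x$ of the spine to the leaves in $N(x)$. They may have corners on the edges of the spine, and they branch at its vertices. The transverse measure of $\eta$ restricts to arclength on every leaf of $\Lambda$.

The pair $(\eta,\lambda)$ binds, so (F3) defines $\mathcal O(X,\lambda)$. Since $\lambda$ is transverse to $\eta$, and $\eta$ measures arclength along it,
$$i(\eta,\lambda)=\ell_X(\lambda). \tag{3}$$

We use two local features of this definition.

**(L1)** If $x\notin\Lambda$, then $N(y)\subset N(x)$ for $y$ near $x$. This holds because the boundary leaves of a plaque form a locally finite family.

**(L2)** If $x$ lies on a leaf $h$ of $\Lambda$, then the leaves in $N(y)$ tend to $h$ as $y\to x$. So near $x$ the $\eta$-leaves are Lipschitz graphs $s_h=\varphi(r_h)$, with slopes tending to $0$ as one approaches $x$.

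Finally, let $\delta(x,y)$ be the infimum of the $\eta$-measures of paths from $x$ to $y$ in $\mathbb H^2$. By definition,
$$i(\eta,\gamma)=\inf_x\delta(x,\gamma x)\qquad(\gamma\in\Gamma).$$
As for any measured foliation, a transverse arc realizes $\delta$ between its endpoints [FLP, Exposé 5].

## 3. Upper semicontinuity

For $v\in T_x\mathbb H^2$, put
$$\omega_\Lambda(v)=\max_{h\in N(x)}|ds_h(v)|.$$
This is a Borel function with $0\le\omega_\Lambda(v)\le|v|$. It measures arclength along the leaves of $\Lambda$. It vanishes along an $\eta$-leaf, except at the countably many points where that leaf meets the spine.

**Lemma 2.** *We have $\delta(x,y)=\inf_c\int\omega_\Lambda(\dot c)\,dt$, where $c$ ranges over Lipschitz paths from $x$ to $y$. In particular $\delta(x,y)\le d(x,y)$, and $i(\eta,\mu)\le\ell_X(\mu)$ for all $\mu\in\mathcal{ML}$.*

*Proof.* Fix $x$. Every $y$ near $x$ can be reached by a Lipschitz path that follows an $\eta$-leaf from $x$ to some $h\in N(x)$, runs along $h$, and then follows an $\eta$-leaf to $y$. If $x\notin\Lambda$, take $h\in N(y)\subset N(x)$ by (L1) and use the two perpendiculars to $h$. If $x\in\Lambda$, use (L2).

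The segment along $h$ is transverse to $\eta$, so its length is $\delta(x,y)$. Hence the integral of $\omega_\Lambda$ over this path is $\delta(x,y)$. Moreover,
$$\delta(x,y)=|s_h(y)-s_h(x)|+o(d(x,y))\qquad(y\to x). \tag{4}$$
The error is zero if $x\notin\Lambda$, and is controlled by the slopes in (L2) if $x\in\Lambda$.

By compactness, any path can be divided into finitely many pieces whose endpoints are related as $x$ and $y$ are above, in one order or the other. Replace each piece by the path just constructed. The result is a Lipschitz path whose $\omega_\Lambda$-integral is at most the $\eta$-measure of the original path. So the infimum in the lemma is at most $\delta$.

Conversely, let $c:[0,1]\to\mathbb H^2$ be $L$-Lipschitz, and put $u(t)=\delta(c(0),c(t))$. By (4) and the triangle inequality,
$$\limsup_{t'\to t}\frac{|u(t')-u(t)|}{|t'-t|}$$
is at most $L$ for every $t$, and at most $\omega_\Lambda(\dot c(t))$ whenever $\dot c(t)$ exists. The first bound shows that $u$ is Lipschitz. The second then gives $u(1)\le\int\omega_\Lambda(\dot c)\,dt$.

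The last assertions follow by taking $c$ to be a geodesic and applying (F1). ∎

**Lemma 3.** *If $X_n\to X$ and $|\lambda_n|\to|\lambda|$, then for every closed curve $\gamma$,*
$$\limsup_n\, i(\mathcal O_{\lambda_n}(X_n),\gamma)\le i(\mathcal O_\lambda(X),\gamma).$$

*Proof.* Identify the universal covers with $\mathbb H^2$ so that suitable marking-preserving diffeomorphisms $X\to X_n$ lift to maps $F_n$ converging to the identity, in $C^1$ on compact sets and uniformly on the circle at infinity. Let $\Lambda_n\subset\mathbb H^2$ be the lift of the geodesic realization of $|\lambda_n|$ on $X_n$. By Hausdorff convergence, every leaf of $\Lambda$ is a limit of leaves of $\Lambda_n$, and every subsequential limit of such leaves is a leaf of $\Lambda$.

We claim that if $v_n\to v$ in $T\mathbb H^2$, then
$$\limsup_n\omega_{\Lambda_n}(v_n)\le\omega_\Lambda(v). \tag{5}$$
Let $x_n\to x$ be the basepoints. Choose a leaf $h_n$ of $\Lambda_n$ nearest to $x_n$ with $\omega_{\Lambda_n}(v_n)=|ds_{h_n}(v_n)|$. Since leaves of $\Lambda$ are limits of leaves of $\Lambda_n$, we have $\limsup d(x_n,h_n)\le d(x,\Lambda)$. Thus every subsequence has a further subsequence along which $h_n$ converges to a leaf $h\in N(x)$. Along it, $|ds_{h_n}(v_n)|\to|ds_h(v)|\le\omega_\Lambda(v)$. This proves (5).

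Now let $c$ be a Lipschitz path from some $x$ to $\gamma x$. Then $F_n\circ c$ projects to a loop on $X_n$ in the class $\gamma$. By Lemma 2, (5), and Fatou's lemma for uniformly bounded functions,
$$\limsup_n i(\mathcal O_{\lambda_n}(X_n),\gamma)\le\limsup_n\int\omega_{\Lambda_n}(dF_n(\dot c))\,dt\le\int\omega_\Lambda(\dot c)\,dt.$$
Take the infimum over $x$ and $c$, and apply Lemma 2 again. ∎

## 4. Proof of Theorem 1

Write $\eta_n=\mathcal O_{\lambda_n}(X_n)$ and $\eta=\mathcal O_\lambda(X)$.

### The forward direction

Suppose that $(X_n,\lambda_n)\to(X,\lambda)$. By (F3), it suffices to show that $\eta_n\to\eta$. By Lemma 3 and (F1), the sequence $\eta_n$ is precompact in $\mathcal{ML}$, and every subsequential limit $\xi$ satisfies
$$i(\xi,\mu)\le i(\eta,\mu)\qquad\text{for all }\mu\in\mathcal{ML}. \tag{6}$$
By (3) and (F1), along the same subsequence,
$$i(\xi,\lambda)=\lim i(\eta_n,\lambda_n)=\lim\ell_{X_n}(\lambda_n)=\ell_X(\lambda)=i(\eta,\lambda)>0. \tag{7}$$

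Let $Z$ be the Riemann surface underlying $\mathcal O(X,\lambda)$. By (2) and (6), we have $\|\xi\|_Z\le\|\eta\|_Z$. Since $\eta$ and $\lambda$ are the vertical and horizontal foliations of one differential on $Z$, (F4) gives
$$i(\xi,\lambda)\le\|\xi\|_Z\|\lambda\|_Z\le\|\eta\|_Z\|\lambda\|_Z=i(\eta,\lambda).$$
The two ends are equal by (7). So equality holds in (1) for the pair $(\xi,\lambda)$, and $\xi$ is a multiple of $\eta$. By (7) again, $\xi=\eta$. ∎

### The inverse direction

The next lemma makes no assumption on supports.

**Lemma 4.** *For all $(X,\lambda)\in\mathcal{PT}$,*
$$\ell_X(\mathcal O_\lambda(X))\le4\pi(g-1).$$
*Consequently, if $\mathcal O(X_n,\lambda_n)$ converges in $\mathcal{QT}$, then the sequence $X_n$ is precompact in $\mathcal T$.*

*Proof.* Let $a=4\pi(g-1)$ be the area of $X$. Using the hyperbolic metric in the definition of extremal length gives $\ell_X(\mu)\le\sqrt a\,\|\mu\|_X$, first for simple closed curves and then for all $\mu$ by continuity. By (2) and Lemma 2,
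$$\|\eta\|_X=\max_{\mu\ne0}\frac{i(\eta,\mu)}{\|\mu\|_X}\le\sup_{\mu\ne0}\frac{\ell_X(\mu)}{\|\mu\|_X}\le\sqrt a.$$
Therefore $\ell_X(\eta)\le\sqrt a\,\|\eta\|_X\le a$.

If $\mathcal O(X_n,\lambda_n)$ converges, then $(\eta_n,\lambda_n)$ converges to a binding pair $(\eta_\infty,\lambda_\infty)$. By (3), the quantity
$$\ell_{X_n}(\eta_n)+\ell_{X_n}(\lambda_n)\le a+i(\eta_n,\lambda_n)$$
is bounded. If a subsequence of $X_n$ left every compact set, (F2) would give $\mu\ne0$ with $i(\mu,\eta_\infty)+i(\mu,\lambda_\infty)=0$. This contradicts binding. ∎

For an analogous length bound for the horocyclic foliation, compare [Pa]. The second paragraph of the proof is the familiar properness of the total length of a binding pair [Ke2].

Now suppose that $|\lambda_n|\to|\lambda|$ and $\mathcal O(X_n,\lambda_n)\to\mathcal O(X,\lambda)$. Then $\lambda_n\to\lambda$ by (F3), and $X_n$ is precompact by Lemma 4. If $X'$ is a subsequential limit of $X_n$, the forward direction gives $\mathcal O(X',\lambda)=\mathcal O(X,\lambda)$. Since $\mathcal O$ is injective ([CF1, Theorem D], or Proposition 5 below), $X'=X$. Hence $X_n\to X$, and Theorem 1 is proved. ∎

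## 5. A direct proof of bijectivity

A reader willing to quote [CF1, Theorem D] can skip this section.

We use standard facts about the dual tree $T=\mathbb H^2/\{\delta=0\}$ of a measured foliation and the projection $p:\mathbb H^2\to T$ (see [FLP, Exposé 5] and [Ka, Chapter 11]).

- The space $T$ is an $\mathbb R$-tree. Up to equivariant isometry, it depends only on the class of $\eta$ in $\mathcal{ML}$.
- The fibres of $p$ are the $\eta$-leaves, where separatrices meeting at a singularity belong to one leaf. Each fibre is a tree.
- An arc transverse to $\eta$, which may pass through a singularity from one sector to another, embeds in $T$. Its transverse measure becomes length.

We also use that $\Lambda$ has zero area and meets Lipschitz transversals in sets of zero length ([Th1, §8.5], [BS]).

**Proposition 5.** *If $\mathcal O_\lambda(X)=\mathcal O_\lambda(X')$ in $\mathcal{ML}$, then $X=X'$.*

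*Proof.* Primes denote objects belonging to $X'$. We have equivariant maps $p,p'$ onto the same tree $T$, and they are $1$-Lipschitz by Lemma 2. The markings identify the circles at infinity. This matches the leaves and plaques of $\Lambda$ with those of $\Lambda'$, preserving separation. We construct an equivariant isometry $\Phi:\widetilde X\to\widetilde X'$ with $p'\Phi=p$.

*Step 1: the leaves.* Corresponding leaves $h$ and $h'$ embed isometrically as lines in $T$. Let $F:\widetilde X\to\widetilde X'$ be an equivariant diffeomorphism. By cocompactness, $p'F$ is at bounded distance from $p$. Also $F(h)$ is at finite Hausdorff distance from $h'$. So the lines $p(h)$ and $p'(h')$ are at finite Hausdorff distance in a tree, and hence coincide. Define
$$\Phi|_h=(p'|_{h'})^{-1}\circ p|_h.$$

*Step 2: the plaques.* Let $Y$ be a plaque with spine $\Sigma$. Arcs in $\Sigma$ are transverse to $\eta$, so $p$ embeds $\Sigma$ in $T$. Its image is $p(\partial Y)$, which equals $p'(\partial Y')$ by Step 1. This identifies the trees $\Sigma$ and $\Sigma'$. For $x\in\Sigma$ and a boundary leaf $h$ of $Y$, we have $h\in N(x)$ exactly when $p(x)\in p(h)$. So the identification also matches nearest leaves.

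For an edge $e$ of $\Sigma$ and one of its two nearest leaves $h$, the perpendiculars from $e$ to $h$ sweep out a *tile*. The tiles cover $Y$. Those of $Y$ and $Y'$ correspond and are glued in the same pattern, and $\Phi$ matches their bases on $\partial Y$ and $\partial Y'$ isometrically.

For a vertex $v$, put $R(v)=d(v,\Lambda)$. If $e$ has endpoints $v,w$, its tiles are quadrilaterals with sides of lengths $R(v),R(w)$ perpendicular to the base. If $e$ is unbounded, then it is a ray from a vertex $v$ asymptotic to $h$, because $d(\cdot,\Lambda)$ is bounded. Its tiles are then right triangles with one ideal vertex and finite side $R(v)$. So it suffices to show that $R=R'$.

Let $V$ be the finite set of vertices modulo $\Gamma$ at which $R>R'$. Take a tile with a corner in $V$, and place it and its primed counterpart on the same side of a common base. We claim that the sum of its angles at corners in $V$ is strictly smaller than the corresponding primed sum.

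- Suppose all its corners on the spine are in $V$. Then it strictly contains the primed tile. It has larger area, and so a smaller angle sum by Gauss–Bonnet.
- Otherwise its corners on the spine are $v\in V$ and $w\notin V$. Then the sides $vw$ and $v'w'$ meet at a point $o$. In the triangle $vv'o$, the unprimed angle is the interior angle at $v$, and the primed angle is the exterior angle at $v'$. The exterior angle is larger.

If $V$ were nonempty, summing over the finitely many tiles modulo $\Gamma$ would give $2\pi\,\#V<2\pi\,\#V$. Hence $R\le R'$, and $R=R'$ by symmetry. Corresponding tiles are therefore congruent, and $\Phi$ extends to an isometry $Y\to Y'$ with $p'\Phi=p$.

*Step 3: the whole plane.* We now have an equivariant bijection $\Phi$ that is isometric on every leaf and plaque and preserves separation by leaves.

Let $k$ be an arc in an $\eta$-leaf, with endpoints $y,z$. Since $p'\Phi=p$, there is an arc $k'$ in an $\eta'$-leaf from $\Phi y$ to $\Phi z$. We claim that $k$ and $k'$ have the same length.

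An $\eta$-leaf meets a leaf $h$ of $\Lambda$ at most once, because $p|_h$ is injective, and it crosses $h$ there. So $k$ meets $h$ exactly when $h$ separates $y$ from $z$ or contains one of them. The same holds for $k'$, and therefore $\Phi(k\cap\Lambda)=k'\cap\Lambda'$. The closure of each component of $k\setminus\Lambda$ is thus mapped isometrically to an arc of the $\eta'$-leaf with endpoints on $k'$. That leaf is a tree, so the image is a subarc of $k'$. As $k\cap\Lambda$ has zero length, $k$ is no longer than $k'$. Symmetry proves the claim.

Let $x\in\Lambda$. By (L2), every $y$ close enough to $x$ is joined to $x$ by a segment of $\Lambda$ followed by an arc of an $\eta$-leaf, of total length at most $2d(x,y)$. Hence $d(\Phi x,\Phi y)\le2d(x,y)$. Near a point outside $\Lambda$, the map $\Phi$ is an isometry.

So $\Phi$ has pointwise Lipschitz constant at most $2$ everywhere, and is therefore Lipschitz. Its derivative is an isometry off the null set $\Lambda$, so it is $1$-Lipschitz. The same holds for $\Phi^{-1}$. Thus $\Phi$ is an equivariant isometry, and $X=X'$. ∎

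The angle count in Step 2 is modelled on Thurston's uniqueness proof for circle packings [Th1, Chapter 13]. The fact that a metric spine determines a hyperbolic surface goes back to [BE] and [Lu], and to [CF1] for crowned surfaces. Step 3 follows the approach of [Th2] to the horocyclic foliation.

**Corollary 6.** *The map $\mathcal O:\mathcal{PT}\to\mathcal{QT}$ is a bijection.*

*Proof.* Fix $\lambda$. The differentials with horizontal foliation $\lambda$ form a space homeomorphic to $\mathcal T$ [HM]. The map $X\mapsto\mathcal O(X,\lambda)$ into this space is continuous by the forward direction of Theorem 1, injective by Proposition 5, and proper by Lemma 4. Its image is open by invariance of domain and closed by properness, so it is onto. ∎

## 6. Convergence of measures

We finish by deducing Theorems C and B of [CF2]. Let $\mathcal P^1\mathcal M$ and $\mathcal Q^1\mathcal M$ be the unit-length and unit-area loci. They correspond under $\mathcal O$ by (3).

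**Corollary 7.** *The map $\mathcal O$ is a Borel isomorphism. Moreover, the following hold for weak-$*$ convergence.*

1. *Suppose probability measures $m_n$ on $\mathcal P^1\mathcal M$ converge to $m$, and $|\lambda|$ is maximal for $m$-almost every $(X,\lambda)$. Then $\mathcal O_*m_n\to\mathcal O_*m$.*
2. *Suppose probability measures $m_n$ on a stratum of $\mathcal Q^1\mathcal M$ converge to a probability measure $m$ on that stratum, and $m$-almost every differential has no horizontal saddle connection. Then $(\mathcal O^{-1})_*m_n\to(\mathcal O^{-1})_*m$.*

*Proof.* Realize all laminations in one hyperbolic metric. If $\lambda_n\to\lambda$ in measure, then every subsequential Hausdorff limit of $|\lambda_n|$ is a lamination containing $|\lambda|$. So the map $\lambda\mapsto|\lambda|$ is lower semicontinuous, and hence Borel. The refined topologies of Section 1 therefore have the usual Borel sets, and the first assertion follows from Theorem 1.

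By the continuous mapping theorem [Bi, Theorem 5.1], it suffices to prove continuity $m$-almost everywhere. Loss of mass in (1) is harmless: by Lemma 4, $f\circ\mathcal O$ has compact support whenever $f$ does. Lift convergent sequences to the marked spaces. By Theorem 1, it remains to show that every subsequential limit $h$ of leaves of $\Lambda_n$ is a leaf of $\Lambda$. In case (1) this follows from maximality.

In case (2), let $q_n\to q$ within a stratum, where $q$ has no horizontal saddle connection. Let $\Lambda_n$ and $\Lambda$ be the lifted horizontal laminations. A triangulation of $q$ by saddle connections persists in $q_n$ for large $n$. It gives piecewise affine identifications of $q_n$ with $q$ that match the zeros and have derivatives tending to $\pm I$.

The geodesics that share their endpoints with nonsingular horizontal lines of $\widetilde q_n$ are dense among the leaves of $\Lambda_n$ [Le]. So $h$ is a limit of such geodesics; let $k_n$ be the corresponding lines. The $k_n$ are uniform quasigeodesics, so a subsequence converges to a horizontal geodesic $k$ of $\widetilde q$ with the same endpoints as $h$.

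The line $k$ contains at most one zero. If it contains one, then near that zero each $k_n$ stays in a single sector between horizontal separatrices of $\widetilde q_n$, so $k$ makes angle $\pi$ on one side. In either case $k$ is a limit of nonsingular horizontal lines of $\widetilde q$. Hence $h$ is a leaf of $\Lambda$. ∎
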